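# Minimax Evaluation of Unconditional Dynamic Quantile Treatment Effects in Switchback Experiments

Claude

*Autonomous unpublished manuscript*

**Abstract.** Online platforms often compare two policies by switching between them many times a day. They would like to know how a full rollout would change the quantiles of the daily total. This unconditional dynamic quantile treatment effect (QTE) is hard to evaluate, because no day is observed under a single policy and days differ in unrecorded ways. We determine its minimax exponent when each day is a finite-state Markov decision process drawn from an arbitrary unknown distribution. With $n$ days of $m\ge C\log n$ periods, the distribution of the daily total can be estimated at rate $n^{-\rho/2}$ and no faster, up to an arbitrarily small change in the exponent. Here $\rho$ is the relative efficiency of the design for the *mean* outcome, capped at one. There is thus no curse of horizon, but a design feature that affects only a constant for means sets the exponent for quantiles. Balanced switchbacks cannot improve on $n^{-1/4}$. We then show that a hybrid of switchback days and single-policy days is optimal up to constants among all adaptive designs. For weak distributional effects, it can be polynomially better than either component.

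## 1 Introduction

A ridesharing platform cannot give different dispatch algorithms to different drivers in one market without interference. It therefore runs a switchback experiment, in which the whole market alternates between the old and the new policy. Average effects in such experiments are well studied. Decisions about low-income days or service guarantees, however, depend on quantiles.

We ask how accurately such an experiment can recover the difference between the quantiles of the daily total under the two policies. Li et al. (2023) name this unconditional QTE as their primary interest and explain why existing methods cannot handle it. They then study a conditional QTE, which is additive over time when a single rank variable drives all of a day's outcomes monotonically.

The unconditional problem has two difficulties. First, the target trajectory is never observed. Importance weights have variance exponential in the horizon, and under strict alternation they do not exist.

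Second, weather and demand make each day a different system, and this heterogeneity shapes the quantiles. Transitions cannot be pooled across days. Each day's behavior under a full rollout must be extrapolated from its own treated periods, and any bias in that extrapolation survives averaging over days.

### 1.1 Related work

Weighting methods for quantiles and distributions of returns appear in Wang et al. (2018) and Chandak et al. (2021). Wu et al. (2023), Cheng et al. (2026) and Cheng and Zhang (2026) give error, efficiency and minimax results when all data come from one Markov decision process (MDP). Kwon et al. (2024) study latent MDPs with finitely many environments. Hu and Wager (2023) obtain rates slower than $n^{-1/2}$ for mean values when a hidden state mixes. Our latent variable never mixes within a day and ranges over an infinite-dimensional set.

The design literature concerns means (Glynn et al., 2020; Bojinov et al., 2023; Wen et al., 2024). The variance $\omega_a^2$ in (2) is due to Glynn et al. (2020). See Liao et al. (2022) for the corresponding efficiency bound.

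Polynomial rates governed by a ratio of Gaussian variances are known in deconvolution (Lacour, 2006; Butucea and Comte, 2009). The closest application is Faridani (2026), who predicts the results of larger experiments from exactly normal $t$-scores. Related extrapolation problems are studied by Good and Toulmin (1956) and Polyanskiy et al. (2017), and distributions of noisily estimated effects by Jochmans and Weidner (2018). The Gaussian calculation suggests our exponent but cannot prove it. A normal approximation for one day has error of order $m^{-1/2}$, which exceeds every negative power of $n$ when $m\asymp\log n$.

We borrow the spectral method of Nagaev (1957), and the use of unbiased polynomial estimation and moment matching from Lepski et al. (1999).

### 1.2 Contributions

First, we find the minimax exponent for the unconditional dynamic QTE under a broad class of switchback designs, including strict alternation (Theorem 1). We assume no linearity, monotonicity or rank invariance. To our knowledge this is the first such result with unrestricted mixing over daily environments.

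Second, we construct an estimator attaining this exponent. Its main ingredient estimates a day's counterfactual characteristic function with exponentially small bias. The bounds are uniform over $m\ge C\log n$, and a logarithmic horizon is necessary (Theorem 2).

Third, we solve the design problem up to constants (Theorem 3). One hybrid design is simultaneously optimal for the distribution, the QTE and the distributional treatment effect.

### 1.3 Organization of the paper

Section 2 gives the model and the estimator. Section 3 introduces hybrid experiments. Section 4 states the theorems, and Section 5 discusses their scope. Appendix A lists the assumptions, and Appendix B contains the proofs.

## 2 Evaluating QTE in switchback experiments

### 2.1 QTE and test hypotheses

A day has $m$ periods. Period $t$ has a state $S_t$ in a finite set $\mathcal S$, a treatment $A_t\in\{0,1\}$ and a real outcome $Y_t$. Let $Y_t^*(a)$ be the potential outcome when policy $a$ is used all day, and put
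$$X_a=m^{-1/2}\sum_{t=1}^mY_t^*(a).$$
On this scale the within-day noise has order one. Let $F_a$ be the distribution function of $X_a$ and $q_a$ its $\tau$th quantile, for a fixed $\tau\in(0,1)$. The quantile and distributional treatment effects are
$$\mathrm{QTE}_\tau=q_1-q_0,\qquad \mathrm{DTE}_y=F_1(y)-F_0(y).$$
The rollout decision corresponds to testing
$$H_0:\mathrm{QTE}_\tau\le0\quad\text{against}\quad H_1:\mathrm{QTE}_\tau>0.\tag{1}$$

### 2.2 Latent MDP models

The day is divided into a fixed number $K$ of phases, each of length $\ell=m/K$. A *cell* is a phase–state–treatment triple $\iota=(k,s,a)$. An *environment* $\theta$ consists of a law for $S_1$ and a density $p_\iota(y,s')$ for each cell. Given $\theta$ and the past, $(Y_t,S_{t+1})$ is drawn from the density of the current cell.

The environments of the $n$ days are unobserved independent draws from an unknown law $G$ on a class $\Theta$. Assumption 1 requires positive transition probabilities and bounded within-day noise. Outcome levels are unrestricted across days, so daily totals may be heavy-tailed.

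A *design* chooses treatments using past data and external randomization. It is *stable* if each cell $\iota$ is visited about $d_\iota\ell$ times a day, where $d_\iota>0$ is a known function of that day's transition matrices (Assumption 3). Alternation with any fixed run length is stable.

For phase $k$ and policy $a$, let $\pi_\iota$ be the stationary probability of state $s$, and $\mu_{k,a}$ the stationary mean outcome. Let $h_{k,a}$ solve Poisson's equation, so that
$$\xi_\iota=Y+h_{k,a}(S')-h_{k,a}(s)-\mu_{k,a}$$
has mean zero under $p_\iota$. With $v_\iota=\mathbb E\xi_\iota^2$, define
$$x_a(\theta)=\frac{\sqrt m}{K}\sum_k\mu_{k,a},\qquad \sigma_a^2(\theta)=\frac1K\sum_{k,s}\pi_\iota v_\iota,\qquad \omega_a^2(\theta)=\frac1K\sum_{k,s}\frac{\pi_\iota^2v_\iota}{d_\iota}.\tag{2}$$
Given $\theta$, the variable $X_a$ is approximately $N(x_a,\sigma_a^2)$. An efficient estimator of $x_a$ from one switchback day has asymptotic variance $\omega_a^2$. The *relative efficiency* of the design is
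$$\rho=\min\Big\{1,\ \inf_{\theta\in\Theta,\,a}\frac{\sigma_a^2(\theta)}{\omega_a^2(\theta)}\Big\}>0.$$

### 2.3 Estimation and inference procedures

Fix a policy $a$, a small $\varepsilon>0$ and a tuning parameter $L\ge0$. Let $\chi:\mathbb R\to[0,1]$ be smooth, equal to one on $(-\infty,0]$ and zero on $[1,\infty)$. Write $e_s$ for the row indicator vector of state $s$, and $\Phi$ for the standard normal distribution function. Steps 1–4 use a single day.

- **Step 1.** Use the first $\lceil\varepsilon\ell\rceil$ visits to each cell as a pilot sample. Project the empirical transition matrices onto those allowed by Assumption 1, and compute plug-in estimates $\hat d_\iota$ and $\hat\omega_a^2$. Let $b_k$ be any pilot outcome from phase $k$ and policy $a$.

- **Step 2.** Take the next $n_\iota=\lfloor(\hat d_\iota-4\varepsilon)\ell\rfloor$ visits to each cell $(k,s,a)$. For $z\in\mathbb C$, turn each visit into the vector
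$$V=\Big(e_{S'},\ \frac{e^{z(Y-b_k)}-1}{z}\,e_{S'}\Big).$$
Its mean is row $s$ of a pair of matrices $(P,R(z))$, where $P$ is the transition matrix.

- **Step 3.** On pairs of complex matrices with $Q\mathbf 1=\mathbf 1$, put $f_z(Q,R)=(Q+zR)^\ell$. Let $f_z^J$ be its Taylor polynomial of degree $J=\lceil\varepsilon^3\ell\rceil$ about $(Q_0,0)$, where all entries of $Q_0$ equal $1/|\mathcal S|$. Let $\hat f_k(z)$ be the U-statistic for $f_z^J$ built from the vectors of phase $k$ (see Lemma 2). Estimate $\mathbb E_\theta e^{\zeta X_a}$ by
$$\hat\varphi(\zeta)=e_{S_1}\Big\{\prod_{k=1}^Ke^{z\ell b_k}\hat f_k(z)\Big\}\mathbf 1,\qquad z=\zeta/\sqrt m .$$

- **Step 4.** With $U=\sqrt L/\hat\omega_a$, put
$$T_a(y)=\frac12-\frac1\pi\int_0^\infty\chi(u-U)\,\frac{\operatorname{Im}\{e^{-iuy}\hat\varphi(iu)\}}{u}\,du .$$
If some step cannot be carried out, put $T_a=\Phi$.

- **Step 5.** Average $T_a$ over days to obtain $\hat F_a$. Invert it by rearrangement (Chernozhukov et al., 2010):
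$$\hat q_a=\int_0^\infty 1\{\hat F_a(y)<\tau\}\,dy-\int_{-\infty}^01\{\hat F_a(y)\ge\tau\}\,dy .$$
Estimate $\mathrm{QTE}_\tau$ by $\hat q_1-\hat q_0$, and reject $H_0$ when this is large.

To describe one day's contribution, put
$$w(t)=\frac1{1+t^2},\qquad \Psi(t)=\frac12+\frac1\pi\int_0^\infty\chi(u)\frac{\sin ut}{u}\,du .$$

**Proposition 1.** *Suppose Assumptions 1 and 3 hold. Fix $\eta>0$ and then a sufficiently small $\varepsilon$. There are $C,c>0$ such that the following holds for all $\theta\in\Theta$ and $m\ge C(1+L)$. There is a random function $T_a^\circ$ with $\mathbb P_\theta(T_a\ne T_a^\circ)\le Ce^{-cm}$ such that, for all $y$:*

1. $|\mathbb E_\theta T_a^\circ(y)-\mathbb P_\theta(X_a\le y)|\le Ce^{-(\rho-\eta)L/2}\,w(y-x_a)+Ce^{-cm}$.
2. *The function $D=T_a^\circ-\Phi(\cdot-x_a)$ satisfies $|D(y)|+|D'(y)|\le B\,w(y-x_a)$, for a random variable $B$ with $\mathbb E_\theta B^2\le Ce^{(1-\rho+\eta)L}$.*
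3. *If $L=0$, then $|\mathbb E_\theta T_a^\circ(y)-\mathbb E_\theta\Psi(y-X_a)|\le Ce^{-cm}$.*

## 3 Extension to hybrid experiments

Switching within a day cancels the day effect, but forces extrapolation. Using one policy all day avoids extrapolation, but leaves the day effect in the comparison. These costs arise at different Fourier frequencies, so both can be avoided.

The *hybrid design* splits the days into three nearly equal groups. One follows a stable switchback design, one uses policy 1 all day, and one uses policy 0 all day. Write $\mathbb P_{\rm sw}$, $\mathbb P_{(1)}$ and $\mathbb P_{(0)}$ for the three sample averages. With $L=0$, define
$$\widehat{\mathrm{DTE}}_y=\mathbb P_{\rm sw}\{T_1(y)-T_0(y)\}+\sum_{a=0}^1(2a-1)\,\mathbb P_{(a)}\{1(X_a\le y)-\Psi(y-X_a)\}.\tag{3}$$
The switchback days estimate a smoothed effect. The other days supply a correction that is concentrated near $y$. We estimate $F_a$ and $q_a$ from the empirical distributions of the single-policy days.

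## 4 Asymptotic properties

Let $\Lambda\ge1$ measure the spread between days in units of within-day noise. Then $N=n/\Lambda$ is, in order of magnitude, the number of days near a given outcome level.

Fix $\alpha\in(0,1/4)$ and a sufficiently large $C_0=C_0(\tau,\kappa,K,|\mathcal S|)$, where $\kappa$ is the constant in Assumption 1. For a given design, the *minimax risk* is the infimum of $r$ such that some estimator has loss at most $r$ with probability at least $1-\alpha$, for every $G$ in a class. We consider three risks.

- $\mathcal R_F$ uses the loss $\max_a\sup_y|\hat F_a(y)-F_a(y)|$ and all laws $G$ on $\Theta$.
- $\mathcal R_Q$ uses the absolute error for $\mathrm{QTE}_\tau$. Its class requires, for both $a$, that $F_a'\le C_0/\Lambda$ everywhere and $F_a'\ge1/(C_0\Lambda)$ on $[q_a-\Lambda,q_a+\Lambda]$.
- $\mathcal R_D$ uses $\Lambda$ times the absolute error for $\mathrm{DTE}_y$, which puts it on the scale of a quantile shift. Its class requires $F_a'\le C_0/\Lambda$ and the weak-signal condition $G\{1(x_1\le y)\ne1(x_0\le y)\}\le C_0/\Lambda$.

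The constants below never depend on $n$, $m$ or $\Lambda$.

**Theorem 1.** *Suppose Assumptions 1–3 hold. For every $\eta>0$ there are $c,C>0$ such that, whenever $m\ge C\log n$ and $N\ge C$,*
$$c\,n^{-\rho/2-\eta}\le\mathcal R_F\le C\,n^{-\rho/2+\eta},$$
$$c\Big(\frac{\Lambda}{\sqrt n}+N^{-\rho/2-\eta}\Big)\le\mathcal R_Q\le C\Big(\frac{\Lambda}{\sqrt n}+N^{-\rho/2+\eta}\Big),$$
$$c\,N^{-\rho/2-\eta}\le\mathcal R_D\le C\,N^{-\rho/2+\eta}.$$
*The procedure of Section 2.3 attains the upper bounds, with $L=\log n$ for the first and $L=\log N$ for the other two.*

The procedure does not need the value of $\rho$. The parametric term in $\mathcal R_Q$ takes over at $\Lambda\approx n^{(1-\rho)/(2-\rho)}$.

The same rate is the detection boundary for (1). Let $r$ be the upper bound on $\mathcal R_Q$. Rejecting when $\hat q_1-\hat q_0>r$ has level $\alpha$, and power at least $1-\alpha$ when $\mathrm{QTE}_\tau>2r$. The proof shows that every level-$\alpha$ test has power at most $\alpha+1/2$ at some alternative whose QTE is at least the lower bound.

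Carryover can change the exponent sharply. Let $\mathcal S=\{0,1\}$, let $S_{t+1}=A_t$ with probability $(1+\gamma)/2$, and let outcomes have independent noise of constant variance. Under strict alternation, (2) gives
$$\frac{\sigma_a^2}{\omega_a^2}=\frac{1-\gamma^2}{2(1+3\gamma^2)}.$$
Near this environment the rate is about $n^{-1/4}$ for $\gamma=0$, and about $n^{-3/28}$ for $\gamma=1/2$.

The next theorem shows that adaptive assignment does not remove the loss.

**Theorem 2.** *Suppose Assumptions 1 and 2 hold, and $\Theta$ contains an environment with $(Y,S')$ uniform on $[0,1]\times\mathcal S$ in every cell. Fix $p\in(0,1)$. Consider any design, possibly adaptive within and across days, that treats at most $pm$ periods of each day.*

1. *For every $\eta>0$, if $m\ge C\log n$ and $N\ge C$, then $\mathcal R_F\ge c\,n^{-p/2-\eta}$ and $\mathcal R_Q,\mathcal R_D\ge c\,N^{-p/2-\eta}$.*
2. *For all $n$ and $m$, $\mathcal R_F\ge e^{-Cm}$.*

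*Moreover, alternation with run length $\mathrm{TI}$ has $\rho\ge1/2-C/\mathrm{TI}$.*

Thus the supremum of the exponents attainable by designs balanced within each day is exactly $1/4$. Part 2 shows that these designs need $m\gtrsim\log n$ for any polynomial rate.

**Theorem 3.** *Suppose Assumptions 1 and 2 hold, $m\ge C\log n$ and $N\ge C$.*

1. *The hybrid design has $\mathcal R_F\le Cn^{-1/2}$, $\mathcal R_Q\le C\Lambda n^{-1/2}$ and $\mathcal R_D\le CN^{-1/2}$.*
2. *Every design satisfies the three reverse inequalities, with $c$ in place of $C$.*
3. *Every design that uses a single policy on each day has $\mathcal R_D\ge c\min(1,\Lambda n^{-1/2})$.*

For example, take $\Lambda=n^{1/3}$ in the setting of Theorem 2. Neither balanced switchbacks nor day-level randomization can improve on the exponent $1/6$ for $\mathcal R_D$. Their hybrid attains $n^{-1/3}$, without knowing $\Lambda$.

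## 5 Discussion

The unconditional dynamic QTE can be learned from switchback data at long horizons. When days are heterogeneous, the efficiency of the design for the mean becomes the exponent of the rate. Reserving some days for each policy removes this loss.

The results have several limits.

- The numbers of states and phases are fixed. Our model therefore does not contain the continuous-state linear model of Li et al. (2023), and we do not treat spatial interference.
- Theorem 1 identifies the exponent, but not subpolynomial factors.
- The critical value for (1) depends on unoptimized constants. A data-driven calibration remains open.
- The weak-signal class allows large effects on a fraction $O(1/\Lambda)$ of days, and the switchback lower bounds for $\mathcal R_D$ use such days. Uniformly small effects may permit faster switchback rates.

## Appendix A Regularity assumptions

**Assumption 1.** There is $\kappa\in(0,1)$ such that, for every $\theta\in\Theta$, all densities $p_\iota$ are at most $1/\kappa$ and all transition probabilities are at least $\kappa$. For each $(k,a)$, the outcomes of the cells $(k,s,a)$ lie in a common interval of length one, which may depend on $\theta$.

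**Assumption 2.** The class $\Theta$ is nonempty and closed under *shifts*, meaning the addition of a constant to all outcomes of one policy. If $\theta\in\Theta$ and each $g_\iota$ is bounded with mean zero under $p_\iota$, then the environment with densities $(1+tg_\iota)p_\iota$ lies in $\Theta$ for all sufficiently small real $t$.

**Assumption 3.** Each day's treatments depend only on that day's history and randomization. Let $m_\iota$ be the number of visits to cell $\iota$. There are known continuous functions $d_\iota>0$, defined on all arrays of transition matrices with entries at least $\kappa$, such that for each $\varepsilon>0$,
$$\mathbb P_\theta(|m_\iota/\ell-d_\iota|>\varepsilon)\le Ce^{-cm}$$
uniformly over $\theta\in\Theta$ and over days.

Assumption 1 keeps $v_\iota$ bounded away from zero and infinity. Assumption 2 is needed only for lower bounds. It holds for the class of all environments that satisfy the density and transition bounds of Assumption 1 with some slack.

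Assumption 3 holds for alternation with a fixed run length, and for independent Bernoulli assignment. Indeed, every transition contracts total variation by $1-\kappa$. Within a phase, the state law therefore converges geometrically to a periodic limit that is continuous in the transition matrices. The same contraction bounds the increments of the Doob martingale of $m_\iota$, and Azuma's inequality applies.

## Appendix B Proofs of the theorems

The constants $C,c$ may change from line to line and may depend on $\eta$ and $\varepsilon$. The constant $c_1>0$ and the constants in $O(\cdot)$ do not depend on $\eta$, $\varepsilon$ or $\delta$. For matrices, $\|\cdot\|$ is the maximum absolute row sum. The Euclidean norm is $|\cdot|$. Lemmas 1–3 appear at the end.

### Proof of Proposition 1

The proof has four parts. We suppress the policy index.

**Part 1: independent samples.** Given $\theta$, attach to each cell an infinite i.i.d. sequence from $p_\iota$. Generate the day by reading the next unused entry at each visit (Billingsley, 1961).

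Let $\mathcal E$ be the event that the pilot entries give $|\hat\omega^2-\omega^2|\le\varepsilon$ and $|\hat d_\iota-d_\iota|\le\varepsilon$ for all $\iota$. Hoeffding's inequality and uniform continuity give $\mathbb P(\mathcal E^c)\le Ce^{-cm}$.

On $\mathcal E$, let $T^\circ$ be the output of Steps 1–4 computed from the infinite sequences, whether or not the entries were read. On $\mathcal E^c$, let $T^\circ=\Phi(\cdot-x)$. On $\mathcal E$ at most $(d_\iota-2\varepsilon)\ell+1$ entries of cell $\iota$ are used. Assumption 3 then gives $\mathbb P(T\ne T^\circ)\le Ce^{-cm}$.

It suffices to prove the three claims conditionally on a pilot in $\mathcal E$. The remaining entries and $S_1$ are then independent. Subtracting the $b_k$ translates $X$, $x$ and $T^\circ$ equally, so we may assume $b_k=0$ and $|Y|\le1$.

**Part 2: Taylor truncation.** Fix a phase and $|z|\le\varepsilon^4$. Put $\vartheta=(P,R(z))$, and let $\Delta=(\Delta_Q,\Delta_R)$ satisfy $\Delta_Q\mathbf 1=0$. We claim that
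$$\|(f_z-f_z^J)(\vartheta+\Delta)\|\le Ce^{-c_1\varepsilon^3\ell}\quad\text{if }|\Delta|\le\varepsilon,\tag{4}$$
$$\|f_z^J(\vartheta+\Delta)\|\le Ce^{O(\varepsilon^3\ell)(1+|\Delta|)}\quad\text{for all }\Delta.\tag{5}$$

For $Q\mathbf 1=\mathbf 1$, let $|Q|_\circ$ be the norm of $Q$ on the quotient of $(\mathbb C^{\mathcal S},\|\cdot\|_\infty)$ by the constants. Then $|Q_0|_\circ=0$ and $|P|_\circ\le1-\kappa$.

Suppose $|Q|_\circ\le1-\kappa/4$ and $\|Q\|+\|R\|=O(1)$. Since $Q-\mathrm{Id}$ annihilates constants, $\|Q^{j+1}-Q^j\|=O((1-\kappa/4)^j)$. All powers of $Q$ are therefore $O(1)$. Expanding $(Q+zR)^\ell$ by the number of factors $zR$ gives
$$\|f_z(Q,R)\|\le C(1+O(|z|))^\ell\le Ce^{O(\varepsilon^4\ell)}.$$

Now let $(Q,R)=\vartheta+\Delta$, and apply Cauchy's coefficient bound to $t\mapsto f_z(Q_0+t(Q-Q_0),tR)$. If $|\Delta|\le\varepsilon$, then $|Q|_\circ\le1-\kappa/2$, so the last display applies on the circle $|t|=1+\kappa/4$. Summing the coefficients of order above $J$ gives (4). For general $\Delta$, it applies on $|t|=c_1/(1+|\Delta|)$. Summing the coefficients of order at most $J$ gives (5).

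**Part 3: moments of $\hat\varphi$.** Lemma 2, applied entrywise, gives
$$\mathbb E\hat f_k=f_z^J(\vartheta),\qquad \mathbb E\|\hat f_k\|^2\le C\,\mathbb E\|f_z^J(\vartheta+Z)\|^2 .$$
The rows of $Z$ are independent circular complex Gaussian vectors with covariances $\operatorname{Cov}(V)/(n_\iota-J)$, and $n_\iota-J=(d_\iota+O(\varepsilon))\ell$. Write $Z=\ell^{-1/2}\Sigma Z_0$, where $\Sigma=O(1)$ and $Z_0$ is standard complex Gaussian of fixed dimension.

Let $\mathcal A$ be the linear form in Lemma 1. On row $s$ it maps $V$ to $\pi_\iota\{h(S')+Y+O(|z|)\}$. Putting $\omega_{(k)}^2=\sum_s\pi_\iota^2v_\iota/d_\iota$, we obtain $\ell\,\mathbb E|\mathcal AZ|^2=\omega_{(k)}^2+O(\varepsilon)$. By Cauchy–Schwarz, $|\mathcal AZ|\le\ell^{-1/2}(\omega_{(k)}+O(\varepsilon))|Z_0|$.

On $\{|Z|\le\varepsilon\}$, Lemma 1 therefore gives
$$\|f_z(\vartheta+Z)\|^2\le C|\lambda_k(z)|^{2\ell}\exp\{2\sqrt\ell\,|z|(\omega_{(k)}+O(\varepsilon))|Z_0|\}.$$
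To integrate this, use $2b|Z_0|\le(1+\varepsilon)b^2+|Z_0|^2/(1+\varepsilon)$ and $\mathbb Ee^{|Z_0|^2/(1+\varepsilon)}\le C$.

On $\{|Z|>\varepsilon\}$ we have $|Z_0|^2\ge c_1\varepsilon^2\ell$, so the exponent in (5) is $O(\varepsilon)|Z_0|^2$. This event contributes at most $Ce^{-c_1\varepsilon^2\ell/4}$. Since $|\lambda_k(z)|^{2\ell}\ge e^{-O(\varepsilon^4\ell)}$, both this term and the error (4) can be absorbed. Hence
$$\mathbb E\|\hat f_k\|^2\le C|\lambda_k(z)|^{2\ell}\exp\{\ell|z|^2(\omega_{(k)}^2+O(\varepsilon))\}.$$

Put $\psi(\zeta)=\mathbb E_\theta e^{\zeta(X-x)}$ and $\hat\psi(\zeta)=e^{-\zeta x}\hat\varphi(\zeta)$. By the Markov property, $\mathbb E_\theta e^{\zeta X}=(\mathbb Ee_{S_1})\prod_kM_k(z)^\ell\mathbf 1$, where $M_k(z)=P+zR(z)$ in phase $k$. The $K$ estimated matrices are independent. Multiplying over phases and using Lemma 1(a), we find for $|\zeta|\le\varepsilon^4\sqrt m$ that
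$$|\mathbb E\hat\psi-\psi|\le Ce^{-cm},\qquad |\psi|^2\le Ce^{\sigma^2\operatorname{Re}(\zeta^2)+O(\varepsilon)|\zeta|^2},$$
$$\mathbb E|\hat\psi|^2\le Ce^{\sigma^2\operatorname{Re}(\zeta^2)+(\omega^2+O(\varepsilon))|\zeta|^2}.$$
For the first bound, note that the error (4) is multiplied only by factors of size $e^{O(\varepsilon^4m)}$.

**Part 4: Fourier inversion.** Both $\psi$ and $\hat\psi$ are entire. Cauchy's formula on unit circles gives, for $j\le4$ and $|u|\le\varepsilon^4\sqrt m/2$,
$$|\psi^{(j)}(iu)|^2\le Ce^{-(\sigma^2-O(\varepsilon))u^2},\qquad \mathbb E|\hat\psi^{(j)}(iu)|^2\le Ce^{(\omega^2-\sigma^2+O(\varepsilon))u^2},\tag{6}$$
and also $|(\mathbb E\hat\psi-\psi)^{(j)}(iu)|\le Ce^{-cm}$.

For real $|v|\ge\varepsilon^4/2$ we have $\|M_k(iv)\|\le1-c$. Indeed, a function bounded by $1/\kappa$, with mass at least $\kappa$ on a unit interval, cannot concentrate where $e^{ivy}$ is near any one value. Plancherel's identity gives $\int\|M_k(iv)\|^2dv\le C$, and all derivatives of $M_k(iv)$ have norm at most one. Thus, for $j\le4$, the integral of $|\psi^{(j)}(iu)|$ over $|u|\ge\varepsilon^4\sqrt m/2$ is at most $Ce^{-cm}$.

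The bounds on $\psi$ use only Assumption 1. With one fixed $\varepsilon$, they show for $m\ge C$ that
$$\text{the density of $X_a$ given $\theta$ is }O(1),\qquad \mathbb E_\theta e^{|X_a-x_a|}=O(1).\tag{7}$$

For a function $\phi$ with $\phi(0)=0$, define
$$\mathcal F[\phi](t)=\frac i{2\pi}\int e^{-iut}\frac{\phi(u)}u\,du,\qquad \|\phi\|_*=\sum_{j=0}^4\int|\phi^{(j)}|.$$
Two integrations by parts give $|\mathcal F[\phi]|+|\mathcal F[\phi]'|\le C\|\phi\|_*\,w$.

Let $\chi_U(u)=\chi(|u|-U)$. Its support lies in the range of (6) because $m\ge C(1+L)$. We have $\hat\psi(0)=1$, since $f_0(Q,R)\mathbf 1\equiv\mathbf 1$. Also $\hat\psi(-iu)=\overline{\hat\psi(iu)}$. With $\psi$ and $\hat\psi$ evaluated at $iu$, Fourier inversion gives
$$D(y)=\mathcal F[\chi_U\hat\psi-e^{-u^2/2}](y-x),$$
$$\mathbb ET^\circ(y)-\mathbb P_\theta(X\le y)=\mathcal F[\chi_U(\mathbb E\hat\psi-\psi)](y-x)-\mathcal F[(1-\chi_U)\psi](y-x).$$
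By (6) and the high-frequency bound,
$$\mathbb E\|\chi_U\hat\psi\|_*^2\le Ce^{((\omega^2-\sigma^2)_++O(\varepsilon))U^2},\qquad \|(1-\chi_U)\psi\|_*\le Ce^{-(\sigma^2-O(\varepsilon))U^2/2}+Ce^{-cm}.$$
Moreover $\|\chi_U(\mathbb E\hat\psi-\psi)\|_*\le Ce^{-cm}$. Since $U^2=(1+O(\varepsilon))L/\omega^2$, claims 1 and 2 follow for small $\varepsilon$. When $L=0$, the difference in claim 3 is exactly $\mathcal F[\chi_0(\mathbb E\hat\psi-\psi)](y-x)$. ∎

### Proof of Theorem 1

**Upper bounds.** We may assume $\eta<\rho$. Replace $T_a$ by $T_a^\circ$ on every day. This changes the estimators with probability at most $Cne^{-cm}$, which is below $\alpha/4$ when $m\ge C\log n$.

Split $\hat F_a-F_a$ into the centered average of $\Phi(\cdot-x_a)$, the centered average of $D$, and the bias. The first term is an empirical distribution process convolved with a Gaussian. By the Dvoretzky–Kiefer–Wolfowitz inequality, its supremum has second moment at most $C/n$. For the second term use $\sup f^2\le\int(f^2+f'^2)$. Proposition 1 then gives
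$$\mathbb E\sup_y|\hat F_a(y)-F_a(y)|^2\le C\{n^{-1}e^{(1-\rho+\eta)L}+e^{-(\rho-\eta)L}\}.\tag{8}$$
Taking $L=\log n$ and applying Markov's inequality bounds $\mathcal R_F$.

Now let $L=\log N$ and $F_a'\le C_0/\Lambda$. By (7), $|X_a-x_a|\le C$ with conditional probability at least $1/2$. Hence
$$\mathbb E\,w(y-x_a)\le C\,\mathbb E\,w(y-X_a)\le C/\Lambda.\tag{9}$$
Put $r=\Lambda n^{-1/2}+N^{-(\rho-\eta)/2}$. Proposition 1 and (9) give $\mathbb E|\hat F_a(y)-F_a(y)|^2\le Cr^2/\Lambda^2$ for every $y$.

By the definition of $\hat q_a$, the error $|\hat q_a-q_a|$ is at most the length of
$$\{y:|\hat F_a(y)-F_a(y)|\ge|F_a(y)-\tau|\}.$$
By (8) and $N\ge C$, we have $\max_a\sup|\hat F_a-F_a|<1/C_0$ with probability at least $1-\alpha/4$. On that event the set lies in $[q_a-\Lambda,q_a+\Lambda]$. By Chebyshev's inequality, its expected length inside this interval is at most $\int\min(1,Cr^2/t^2)\,dt\le Cr$. This bounds $\mathcal R_Q$.

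Finally, $|\Phi(t)-1(t\ge0)|\le Cw(t)$. The weak-signal condition, (9) and Proposition 1 give
$$\mathbb E\{T_1^\circ(y)-T_0^\circ(y)\}^2\le Ce^{(1-\rho+\eta)L}/\Lambda.\tag{10}$$
The bias of $\hat F_1(y)-\hat F_0(y)$ is at most $CN^{-(\rho-\eta)/2}/\Lambda$. Its mean squared error is therefore at most $CN^{-\rho+\eta}/\Lambda^2$, which bounds $\mathcal R_D$.

**Lower bounds.** Suppose two laws $G_\pm$ give one-day data with Kullback–Leibler divergence at most $1/(2n)$, under every daily rule the design may use. By the chain rule and Pinsker's inequality, the full experiments are within $1/2$ in total variation. Since $\alpha<1/4$, the risk is at least half the distance between the two estimands. It also suffices to bound the one-day $\chi^2$ divergence by $1/(2n)$.

If $\rho=1$, take $H_\pm$ from Lemma 3(b). Otherwise choose $\theta_0$ and $a$ with $\sigma_a^2/\omega_a^2\le\rho+\eta$, and put
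$$g_\iota=\frac{\pi_\iota\,\xi_\iota}{d_\iota\,\omega_a^2}$$
on the cells of policy $a$. By (2),
$$K^{-1}\sum\pi_\iota\mathbb E(\xi_\iota g_\iota)=1,\qquad K^{-1}\sum d_\iota\mathbb Eg_\iota^2=\omega_a^{-2}.$$
Condition (11) holds with $I=\omega_a^{-2}$. This follows from Assumption 3, continuity of $d_\iota$, and Hoeffding's inequality for each cell's i.i.d. sequence. Take $H_\pm$ from Lemma 3(a).

In either case the one-day $\chi^2$ divergence is at most $1/(2N)$. The two distribution functions of $X_a$ differ at some point $y^*$ by $\delta_N\ge cN^{-\rho/2-2\eta}$. Taking $N=n$ bounds $\mathcal R_F$, since $\eta$ is arbitrary.

For the other risks, let $G_0$ be the law of random shifts of $\theta_0$ with $x_0=x_1\sim N(y,\Lambda^2)$, where $y$ is the level in $\mathrm{DTE}_y$. Under $G_0$, the variable $(X_a-y)/\Lambda$ is standard normal plus an independent variable with bounded second moment. These laws are uniformly tight. Their densities are at most one and are uniformly bounded below on compact sets. Put
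$$G_\pm=(1-p_0)G_0+p_0H_\pm,\qquad p_0=\frac{\min(\tau,1-\tau)}{2\Lambda}.$$
Convexity bounds the one-day $\chi^2$ divergence by $p_0/(2N)\le1/(2n)$.

The $\tau$th quantiles under $G_\pm$ have $G_0$-levels in $[\tau/2,(1+\tau)/2]$, so they lie within $O(\Lambda)$ of $y$. Together with (7), this places $G_\pm$ in the classes for $\mathcal R_Q$ and $\mathcal R_D$. All of this remains true after any common shift of $H_\pm$.

Shifting $y^*$ to $y$ gives $\mathcal R_D\ge\Lambda p_0\delta_N/2$.

For the QTE, let $q$ solve $(1-p_0)F_{G_0,a}(q)+p_0F_{H_+,a}(y^*)=\tau$, and shift $y^*$ to $q$. Then $F_{G_+,a}(q)=\tau$ and $|F_{G_-,a}(q)-\tau|=p_0\delta_N$. The density bound forces the two quantiles to differ by at least $\Lambda p_0\delta_N/C_0$. The other policy has the same law under $G_\pm$. Hence $\mathcal R_Q\ge c\delta_N$.

For the parametric term, shift $\theta_0$ so that $x_0\sim N(0,\Lambda^2)$ and, independently, either $x_1\sim N(0,\Lambda^2)$ or $x_1\sim N(\Lambda/\sqrt n,\Lambda^2)$. Even with $\theta$ observed, the one-day Kullback–Leibler divergence is $1/(2n)$. The QTEs differ by $\Lambda/\sqrt n$. This bound holds for every design.

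In both QTE constructions, policy 1 can be shifted so that the smaller QTE is zero. This proves the testing claim after the theorem. ∎

### Proof of Theorem 2

Let $\theta_0$ be the uniform environment. Then $\xi_\iota=Y-1/2$ and $\sigma_1^2=1/12$. Put $g_\iota=12(Y-1/2)$ on treated cells. Under any tilt by $g$, successive treated outcomes are read from one i.i.d. sequence, and at most $pm$ are read. Hoeffding's inequality gives (11) with $I=12p$, for every permitted daily rule. Since $\sigma_1^2I=p$, Lemma 3(a) and the preceding reductions prove part 1.

For part 2, tilt the treated densities by $1+t(Y-1/2)$, with $t\in[0,\delta]$ and $\delta$ small. Give the point $t=\delta j/m$ the weight $2^{1-m}\binom mj$. The even and the odd values of $j\in\{0,\dots,m\}$ define two priors. Their moments of order below $m$ agree, and their $m$th moments differ by $2^{1-m}m!(\delta/m)^m\ge(\delta/2e)^m$.

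A day's likelihood is a polynomial in $t$ of degree below $m$, so the two priors give identical data laws. Under full treatment, the characteristic function of $\sum_j(Y_j-1/2)$ at frequency one is $(\beta_0+t\beta_1)^m$, where $\beta_1=\mathbb E\{(Y-1/2)e^{i(Y-1/2)}\}\ne0$. The two mixed characteristic functions thus differ by at least $e^{-Cm}$. The sum lies in an interval of length $m$, so the Kolmogorov distance is at least $e^{-Cm}/m$.

For the last claim, the state law approaches stationarity geometrically within each run. Hence $d_\iota=\pi_\iota/2+O(1/\mathrm{TI})$. Now use $\pi_\iota\ge\kappa$ in (2). ∎

### Proof of Theorem 3

The bounds on $\mathcal R_F$ and $\mathcal R_Q$ in part 1 follow from the Dvoretzky–Kiefer–Wolfowitz inequality on the single-policy days and the density lower bound.

In (3), replace $T_a$ by $T_a^\circ$ as before. By claim 3 of Proposition 1, the bias is at most $Ce^{-cm}\le C/n$. By (10) with $L=0$, the switchback average has variance at most $C/(n\Lambda)$. Since $\Psi-\Phi=\mathcal F[\chi_0-e^{-u^2/2}]$, we have $|1(t\ge0)-\Psi(t)|\le Cw(t)$. By (9), the other two averages also have variance at most $C/(n\Lambda)$. Hence $\mathcal R_D\le C\Lambda/\sqrt{n\Lambda}=CN^{-1/2}$.

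Part 2 follows from Lemma 3(b), the reductions in the proof of Theorem 1, and the parametric bound proved there.

For part 3, compare $G_0$ with the law obtained by adding $\delta_0=\min(1,\Lambda/\sqrt n)$ to $x_1$. Both belong to the class for $\mathcal R_D$. A control day has the same law under both. A treated day depends on the environment only through $x_1$, so its divergence is at most $\delta_0^2/(2\Lambda^2)\le1/(2n)$. The density of $X_1$ is at least $c/\Lambda$ on $[y-1,y]$. The two values of $\mathrm{DTE}_y$ therefore differ by at least $c\delta_0/\Lambda$. ∎

### Auxiliary lemmas

In Lemma 1, fix a phase and a policy, and assume $|Y|\le1$. Let $M(z)=P+zR(z)$ have entries $\mathbb E(e^{zY};S'=s'\mid s)$. Let $\pi,\mu,h,v$ be as in Section 2.2. For $\Delta=(\Delta_Q,\Delta_R)$ with $\Delta_Q\mathbf 1=0$, put
$$\mathcal A\Delta=\pi(\Delta_Qh+\Delta_R\mathbf 1).$$

**Lemma 1.** *Under Assumption 1, let $\varepsilon$ be sufficiently small and $|z|,|\Delta|\le\varepsilon$. Let $\lambda(z)$ be the leading eigenvalue of $M(z)$. Then:*

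(a) $\log\lambda(z)=z\mu+\tfrac12z^2\pi v+O(|z|^3)$ *and* $\lambda(z)^{-\ell}M(z)^\ell=\mathbf 1\pi+O(|z|+e^{-c_1\ell})$.

(b) $\|f_z((P,R(z))+\Delta)\|\le O(1)\,|\lambda(z)|^\ell\exp\{\ell\operatorname{Re}(z\mathcal A\Delta)+O(\varepsilon\ell|z||\Delta|)\}$.

*Proof.* The eigenvalue $1$ of $P$ is simple, and the others have modulus at most $1-\kappa$. Analytic perturbation theory (Kato, 1966, Chapter II) gives the following for complex $M$ near $P$. The leading eigenvalue $\lambda[M]$, its projection $\Pi[M]$ and its left eigenvector $\pi[M]$, normalized by $\pi[M]\mathbf 1=1$, are analytic, and
$$M^\ell=\lambda[M]^\ell\{\Pi[M]+O(e^{-c_1\ell})\}.$$
By compactness, the neighborhood and constants are uniform in $P$. This gives the second part of (a).

Conjugating $M(z)$ by $\operatorname{diag}(e^{zh})$ and multiplying by $e^{-z\mu}$ replaces $Y$ by $\xi$. The row sums of the new matrix are $\mathbf 1+z^2v/2+O(|z|^3)$. Multiplying them by its normalized left eigenvector, which is $\pi+O(|z|)$, gives the first part of (a).

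If $Q\mathbf 1=\mathbf 1$, then $\lambda[Q+zR]=1+z\,\pi[Q+zR]R\mathbf 1$. So $\mathcal H(z,Q,R)=z^{-1}\log\lambda[Q+zR]$ is analytic and bounded on a fixed neighborhood of $(0,P,R(0))$, and $\mathcal H(0,Q,R)=\pi[Q]R\mathbf 1$.

Differentiating the stationarity equation gives $d\pi\,(\mathrm{Id}-P)=\pi\,dQ$ and $d\pi\,\mathbf 1=0$. Also $R(0)\mathbf 1=\mu\mathbf 1+(\mathrm{Id}-P)h$. The differential of $\mathcal H(0,\cdot,\cdot)$ at $(P,R(0))$ is therefore $\mathcal A$. Second derivatives are bounded, so
$$\mathcal H(z,(P,R(z))+\Delta)-\mathcal H(z,P,R(z))=\mathcal A\Delta+O(\varepsilon|\Delta|).$$
This proves (b). ∎

For Lemma 2, take independent groups of bounded i.i.d. complex vectors $V_{s,1},\dots,V_{s,n_s}$. Group $s$ lies in an affine space and has mean $\vartheta_s$ and Hermitian covariance $\Sigma_s$. Let $f$ be a holomorphic polynomial of degree at most $J<\min_sn_s$ on the product of these spaces.

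The *U-statistic* $\hat f$ is obtained by evaluating the factors of each monomial at distinct observations and averaging. Equivalently, it is the unique function that is affine in each observation, symmetric within groups, and equal to $f$ when the observations within each group coincide.

**Lemma 2.** *We have $\mathbb E\hat f=f(\vartheta)$ and $\mathbb E|\hat f|^2\le\mathbb E|f(\vartheta+Z)|^2$, where the $Z_s$ are independent centered circular complex Gaussian vectors with covariances $\Sigma_s/(n_s-J)$.*

*Proof.* Expand $f$ about $\vartheta$ into multilinear forms $f_{\mathbf j}$, each symmetric in its $j_s$ arguments from group $s$. By uniqueness, $\hat f$ is the sum over $\mathbf j$ of the average of $f_{\mathbf j}$ over sets of distinct centered observations. Only the constant term has nonzero mean. Terms using different sets are orthogonal (Hoeffding, 1948).

Let $E_{\mathbf j}$ be the second absolute moment of one such term. It depends only on $f_{\mathbf j}$ and the $\Sigma_s$. Orthogonality and Wick's formula give, respectively,
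$$\mathbb E|\hat f|^2=\sum_{\mathbf j}E_{\mathbf j}\prod_s\binom{n_s}{j_s}^{-1},\qquad \mathbb E|f(\vartheta+Z)|^2=\sum_{\mathbf j}E_{\mathbf j}\prod_s\frac{j_s!}{(n_s-J)^{j_s}}.$$
Compare the sums termwise. ∎

For Lemma 3, fix $\theta_0\in\Theta$ and a policy $a$. Let the $g_\iota$ be bounded mean-zero functions that vanish on the other policy's cells and satisfy $K^{-1}\sum\pi_\iota\mathbb E(\xi_\iota g_\iota)=1$. Let $\theta_t$ have densities $(1+tg_\iota/\sqrt m)p_\iota$, and write $g_j$ for the value observed in period $j$.

A family of daily rules has *information at most* $I>0$ if, for every $\eta>0$, there are $\delta,C,c>0$ such that
$$\mathbb P_{\theta_t}\Big(\sum_{j=1}^mg_j^2>(1+\eta)Im\Big)\le Ce^{-cm}\qquad\text{for real }|t|\le\delta\sqrt m,\tag{11}$$
uniformly over the family and over common shifts of $\theta_0$ and $g$.

**Lemma 3.** *Suppose Assumptions 1 and 2 hold, $\eta>0$, $N\ge2$ and $m\ge C\log N$. In each case below there are laws $H_\pm$ on $\Theta$ that give the other policy the same law and have one-day $\chi^2$ divergence at most $1/(2N)$, even after a common shift.*

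(a) *For a family with information at most $I$, the laws of $X_a$ under $H_\pm$ are at Kolmogorov distance at least $cN^{-\sigma_a^2(\theta_0)I/2-\eta}$.*

(b) *For the family of all rules, they are at distance at least $cN^{-1/2}$.*

*Proof.* For (b), use (7) to choose a shift $\theta'$ of policy $a$ whose law of $X_a$ is at distance at least $1/2$ from that under $\theta_0$. Put the weights $1/2\pm1/(8\sqrt N)$ on $\theta_0$, and the rest on $\theta'$. The divergence bound holds even if the environment is observed.

For (a), we first construct the priors, then bound their divergence, and then separate their targets. Assume $\eta<1/4$, and take $\delta$ small given $\eta$. Choose $U$ by
$$U^2=\frac{I\log(C_1N)}{1-3\eta},$$
with $C_1$ large. We may assume that $m/U^2$ exceeds any required constant.

**Construction.** Put $\gamma(t)=e^{-\eta It^2/2}$. On $[-\delta\sqrt m,\delta\sqrt m]$ define the signed measure
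$$\mathfrak m(dt)=\gamma(t)\frac{\sin Ut}{\pi t}\,dt-c_0\,\mathbb 1_0(dt),$$
where $\mathbb 1_0$ is the unit mass at zero and $c_0$ makes the total mass zero. By the Dirichlet integral, $c_0\ge1/2$ for large $U$. Thus the total variation satisfies $1\le\|\mathfrak m\|\le CU$.

Let $\beta=U/I$. Let $\Gamma_\pm$ run from $-\delta\sqrt m$ to $\delta\sqrt m$ along the other three sides of the rectangle of height $\pm\beta$. Define a positive measure $\mathfrak n$ on $\Gamma_+\cup\Gamma_-$ by $|\gamma(t)e^{\pm iUt}/t|\,|dt|$ on $\Gamma_\pm$. The vertical sides have mass at most $e^{-cm}$. Integrating along the horizontal sides gives
$$\|\mathfrak n\|\le Ce^{\eta I\beta^2/2-U\beta}=Ce^{-(1-\eta/2)U^2/I}.\tag{12}$$

Let $\bar{\mathfrak n}$ be the law of $\operatorname{Re}t$ under $\mathfrak n/\|\mathfrak n\|$, and let $\mathfrak m_\pm$ be the positive and negative parts of $\mathfrak m$. Define $H_\pm$ as the law of $\theta_t$ when
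$$t\sim\tfrac14\mathbb 1_0+\tfrac14\bar{\mathfrak n}+\mathfrak m_\pm/\|\mathfrak m\| .$$
These laws of $t$ depend neither on the daily rule nor on shifts.

**Divergence.** The likelihood ratio of $\theta_t$ to $\theta_0$ is the polynomial $\mathcal L_t=\prod_j(1+tg_j/\sqrt m)$. The function $\gamma(t)(\mathcal L_t-1)/t$ is entire. Write the sine as two exponentials and move them to $\Gamma_+$ and $\Gamma_-$. This gives
$$\Big|\int\mathcal L_t\,d\mathfrak m\Big|\le\int(|\mathcal L_t|+1)\,d\mathfrak n .$$
The likelihood ratio under $H_-$ is at least $\int(\mathcal L_{\operatorname{Re}t}+1)\,d\mathfrak n/(4\|\mathfrak n\|)$. By Cauchy–Schwarz,
$$\chi^2\le4\|\mathfrak n\|^2\Big(1+\sup_{t\in\Gamma_\pm}\mathbb E_{\theta_0}\frac{|\mathcal L_t|^2}{\mathcal L_{\operatorname{Re}t}}\Big).$$
The expectation equals
$$\mathbb E_{\theta_{\operatorname{Re}t}}\prod_j\Big\{1+\frac{(\operatorname{Im}t)^2g_j^2}{m(1+g_j\operatorname{Re}t/\sqrt m)^2}\Big\}.$$
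By (11) and boundedness of $g$, this is at most $e^{(1+2\eta)I\beta^2}+Ce^{C\beta^2-cm}$. Combining with (12),
$$\chi^2\le Ce^{-(1-3\eta)U^2/I}=\frac{C}{C_1N}\le\frac1{2N}.$$

**Separation.** Center the outcomes as in Lemma 1, and write $x=x_a(\theta_0)$ and $\sigma^2=\sigma_a^2(\theta_0)$. The function $\varphi_t(\zeta)=\mathbb E_{\theta_t}e^{\zeta X_a}$ is a polynomial in $t$, so it extends to complex $t$.

The tilt changes row $s$ of $(P,R(z))$ by $t\,\mathbb E(Vg_\iota)/\sqrt m$. Put $\lambda_*(\zeta)=\prod_k\lambda_k(\zeta/\sqrt m)^\ell$. Lemma 1(b) and the normalization of $g$ give, for $|t|,|\zeta|\le2\delta\sqrt m$,
$$|\varphi_t(\zeta)|\le C|\lambda_*(\zeta)|\exp\{\operatorname{Re}(\zeta t)+O(\delta)|\zeta||t|\}.\tag{13}$$

Take $u=(1+\eta)U$. Move the whole integral $\int\gamma(t)\varphi_t(iu)\sin(Ut)/(\pi t)\,dt$ to $\Gamma_+$. At $t=t'+i\beta$, its integrand is at most $C|\lambda_*(iu)|$ times
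$$\exp\{\eta I(\beta^2-t'^2)/2-\eta U\beta+O(\delta)U(\beta+|t'|)\}.$$
For small $\delta$, this factor integrates to at most $Ce^{-\eta U^2/(4I)}$. The vertical sides contribute at most $e^{-cm}|\lambda_*(iu)|$. On the other hand, $|\varphi_0(iu)|\ge|\lambda_*(iu)|/2$ by Lemma 1(a). So the atom of $\mathfrak m$ dominates for large $U$, and
$$\Big|\int\varphi_t(iu)\,d\mathfrak m\Big|\ge\tfrac18|\lambda_*(iu)|\ge\tfrac18e^{-(\sigma^2+O(\delta))u^2/2}.\tag{14}$$

Let $W(y)=\int\mathbb P_{\theta_t}(X_a\le y)\,d\mathfrak m$. By integration by parts, the left side of (14) is at most $u\int|W|$. Applying (13) with $\zeta=\pm1$ gives $\mathbb E_{\theta_t}e^{|X_a-x|}\le Ce^{C|t|}$. Since $\mathfrak m$ has total mass zero, it follows that $|W(y)|\le CUe^{-|y-x|}$.

The region $|y-x|>CU^2$ therefore accounts for less than half of the lower bound on $\int|W|$. Hence
$$\sup_y|W(y)|\ge cU^{-3}e^{-(\sigma^2+O(\delta))u^2/2}.$$
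The Kolmogorov distance under $H_\pm$ equals $\sup|W|/\|\mathfrak m\|$. By the choice of $U$, this is at least $cN^{-\sigma^2I/2-O(\eta)}$. Since $\eta$ is arbitrary, (a) follows. ∎
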